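\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Gev}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Resolvent Proof of Gevrey Rigidity\\ for Quasi-periodic Cocycles on $U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Popov proved that a measurable conjugacy between a Gevrey cocycle on $\T^d\times U(n)$ and a Diophantine constant is itself Gevrey, with the same exponent, if the frequency is Diophantine and the cocycle is close enough to a constant. We give a short proof that uses no KAM scheme. The columns of the conjugacy are eigenvectors of a unitary operator, and we bound their Fourier coefficients by estimating its resolvent. The closeness we require does not depend on the conjugacy. We also deduce the global theorem for $d=1$.
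\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T^d=\R^d/\Z^d$. A vector $\alpha\in\R^d$ and a map $A:\T^d\to U(n)$ determine a quasi-periodic cocycle
\[
(\alpha,A):\ \T^d\times\C^n\to\T^d\times\C^n,\qquad (\theta,v)\mapsto(\theta+\alpha,A(\theta)v).
\]
A measurable map $B:\T^d\to U(n)$ \emph{conjugates} it to the constant cocycle $(\alpha,C)$, $C\in U(n)$, if
\begin{equation}\label{conj}
A(\theta)B(\theta)=B(\theta+\alpha)\,C\qquad\text{for a.e. }\theta .
\end{equation}
The cocycle is then called reducible, in the regularity class of $B$. For $\rho>1$ and $L>0$, the Gevrey class $\Gev^\rho_L$ consists of the smooth matrix functions $F$ with
\[
\|F\|_L:=\sup_{m\in\N^d}\ \sup_{\theta\in\T^d}\ |\partial^mF(\theta)|\,L^{-|m|}\,m!^{-\rho}<\infty ,
\]
and $\Gev^\rho=\bigcup_L\Gev^\rho_L$.

Near constants, reducibility is usually studied with Eliasson's KAM scheme \cite{E}; see Krikorian \cite{Kr1} for compact groups and Chavaudret \cite{Ch} for Gevrey classes. When $d=1$, renormalization \cite{Kr2,AK} reduces global questions to local ones.

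The \emph{rigidity problem} asks whether a measurable solution $B$ of \eqref{conj} must be as regular as $A$. Positive answers were given by Hou and You \cite{HY} for analytic cocycles (see also \cite{HJ}), by Hou and Popov \cite{HP} for Gevrey cocycles, and by Karaliolios \cite{Ka} for $C^\infty$ cocycles in compact Lie groups. For one-frequency analytic cocycles the question is also discussed in the recent preprint \cite{IM}. The local theorems of \cite{HY,HP,Ka} are proved in the same way. One first obtains almost reducibility from a KAM scheme that removes resonances. One then uses $B$ to show that only finitely many steps are resonant, so that the scheme converges. The shortest argument of this kind that we know is that of \cite{Ka}, which builds on an existing $C^\infty$ scheme and gives no Gevrey bounds.

The purpose of this paper is to prove the theorems of \cite{HP} by estimating $B$ directly. In the local theorem we construct no conjugation, solve no homological equation and remove no resonance.

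We need two arithmetic conditions. Put $\omega_k=e^{2\pi i\langle k,\alpha\rangle}$ and $|k|=|k_1|+\dots+|k_d|$. For $\gamma>0$ and $\tau>d-1$ we write $\alpha\in{\rm DC}(\gamma,\tau)$ if
\begin{equation}\label{DC}
|\omega_k-1|>\gamma^{-1}|k|^{-\tau},\qquad 0\ne k\in\Z^d .
\end{equation}
A matrix $C\in U(n)$ with eigenvalues $\mu_1,\dots,\mu_n$ belongs to $\Sigma(\alpha)$ if there are $c,\nu>0$ such that
\begin{equation}\label{Sigma}
|\omega_k\mu_p-\mu_q|\ge c\,(1+|k|)^{-\nu},\qquad p\neq q,\quad k\in\Z^d .
\end{equation}
Almost every $C$ has this property. The main result is the following.

\begin{Theorem}\label{Local}
Let $\rho>1$, $L>0$ and $\alpha\in{\rm DC}(\gamma,\tau)$. There is $\delta=\delta(d,n,\rho,L,\gamma,\tau)>0$ with the following property. Let $A=A_0e^G$, where $A_0\in U(n)$ is constant, $G\in\Gev^\rho_L(\T^d,u(n))$ and $\|G\|_L<\delta$. Suppose that a measurable map $B:\T^d\to U(n)$ conjugates $(\alpha,A)$ to $(\alpha,C)$ with $C\in\Sigma(\alpha)$. Then $B$ agrees almost everywhere with a map $\widetilde B\in\Gev^\rho(\T^d,U(n))$, which satisfies \eqref{conj} at every point. In particular, $B\in\Gev^\rho$ if $B$ is continuous.
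\end{Theorem}

For irrational $\alpha\in(0,1)$, let $\alpha_m$ be its $m$-th image under the Gauss map $x\mapsto\{1/x\}$. We write $\alpha\in{\rm RDC}$ if there are $\gamma,\tau>0$ such that $\alpha_m\in{\rm DC}(\gamma,\tau)$ for infinitely many $m$. For these frequencies no smallness is needed.

\begin{Theorem}\label{Global}
Let $\rho>1$, $\alpha\in{\rm RDC}$ and $A\in\Gev^\rho(\T^1,U(n))$. Suppose that a measurable map $B:\T^1\to U(n)$ conjugates $(\alpha,A)$ to $(\alpha,C)$ with $C\in\Sigma(\alpha)$. Then the conclusion of Theorem \ref{Local} holds.
\end{Theorem}

\begin{Remark}
Theorem 1.1 of \cite{HP} assumes $\|G\|_L<\delta\epsilon^\ell$, where $\ell>1$ and $\epsilon\in(0,1]$ is a lower bound for a quantity measuring the non-degeneracy of $B^*$. It is therefore contained in Theorem \ref{Local}. In the $C^\infty$ category, a threshold independent of $B$ was obtained in \cite{Ka}. Theorem \ref{Global} is Theorem 1.2 of \cite{HP}. As in that paper, $\rho>1$ throughout; our argument does not cover the analytic case.
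\end{Remark}

The paper is organized as follows. In Sect.~\ref{Prelim} we attach to the cocycle a unitary operator $U$ on $\ell^2(\Z^d,\C^n)$. Translating the lattice only multiplies $U$ by a phase. By \eqref{DC}, this bounds the Hilbert--Schmidt norm of the normalized resolvent on a large ball by $\sqrt{2n}$. Hence, among $32n$ disjoint annuli in the ball, there is one on which this norm is at most $1/4$. In Sect.~\ref{LocalSec} we show that such an annulus is a barrier for the resolvent, and obtain off-diagonal decay at all scales by induction. At the eigenvalues of $C$, condition \eqref{Sigma} makes every sufficiently distant annulus a barrier, and Theorem \ref{Local} follows. In Sect.~\ref{GlobalSec} we deduce Theorem \ref{Global}. That deduction is the renormalization argument of \cite{Kr2,AK,HP}, which becomes shorter because $\delta$ does not depend on $B$.

The techniques of Sects.~\ref{Prelim} and \ref{LocalSec} come from localization theory, although no result of that theory is used. Induction on scales goes back to Fr\"ohlich and Spencer \cite{FS}, and choosing an annulus free of resonances is a familiar device there (see \cite{Bo} for the quasi-periodic theory). Exponential weights are due to Combes and Thomas \cite{CT} and Agmon \cite{Ag}. Our Hilbert--Schmidt bound is a deterministic relative of Wegner's estimate \cite{W}. For Schr\"odinger cocycles, estimates on the Fourier side yield almost reducibility in \cite{AJ}, and $L^2$ conjugacies yield complete systems of eigenvectors in \cite{JK}. The operator $U$ is a unitary, matrix-valued analogue of an operator with a monotone quasi-periodic potential. For those operators, multi-scale proofs based on local eigenvalue branches are given in \cite{CSZ,CSW}. Here the Hilbert--Schmidt bound makes it unnecessary to follow eigenvalues.

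\section{Preliminaries}\label{Prelim}

This section recalls the Fourier description of Gevrey classes, introduces $U$, and proves the Hilbert--Schmidt bound. No smallness is assumed. We put $s=1/\rho\in(0,1)$ and write $|\cdot|$ for the operator norm of a matrix.

\subsection{Gevrey functions}

For $r>0$ let
\[
|F|_r=\sum_{k\in\Z^d}|\widehat F(k)|\,e^{r|k|^s}.
\]
This norm is submultiplicative because $|k+l|^s\le|k|^s+|l|^s$. The next lemma is standard.

\begin{Lemma}\label{Fourier}
{\rm(i)} There are $r,c_0>0$, depending only on $d,\rho,L$, such that $|F|_{4r}\le c_0\|F\|_L$ for all $F\in\Gev^\rho_L$.

{\rm(ii)} If $F\in L^2$ and $|F|_r<\infty$ for some $r>0$, then $F$ agrees a.e.\ with a function in $\Gev^\rho$.
\end{Lemma}

\begin{proof}
(i) Let $k\ne0$ and $x=(2\pi|k|/(dL))^s$. Integrating by parts $j$ times in the direction of the largest component of $k$ gives $|\widehat F(k)|\le\|F\|_L(j!/x^j)^\rho$. Since $e^{x/2}\le2\sup_jx^j/j!$, we get $|\widehat F(k)|\le2^\rho e^{-\rho x/2}\|F\|_L$. The claim follows for small $r$.

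(ii) The inequality $y^j\le j!\,e^y$ with $y=sr|k|^s$ gives $|k|^j\le(sr)^{-\rho j}j!^\rho e^{r|k|^s}$. Differentiate the Fourier series term by term and use $|m|!\le d^{|m|}m!$.
\end{proof}

\subsection{The unitary operator of a cocycle}

We identify $H=L^2(\T^d,\C^n)$ with $\ell^2(\Z^d,\C^n)$ by Fourier series. A vector $v\in\C^n$ is regarded as a constant function, that is, as a sequence supported at $k=0$. Bounded functions on $\Z^d$, such as indicators $\one_S$, act on $H$ by multiplying Fourier coefficients. An operator $X$ on $H$ has $n\times n$ blocks $X(k,l)$, and Young's inequality gives
\begin{equation}\label{Young}
\|X\|\le\sum_{m\in\Z^d}\ \sup_{l\in\Z^d}|X(l+m,l)| .
\end{equation}

Define the unitary operator $U$ by
\[
(Uf)(\theta)=A(\theta-\alpha)f(\theta-\alpha),\qquad\text{so that}\qquad U(k,l)=\overline{\omega}_k\,\widehat A(k-l).
\]
For $|z|=1+\eta$ with $\eta>0$, the resolvent $R(z)=(z-U)^{-1}$ is normal and $\|R(z)\|\le1/\eta$. Let $T_k$ be multiplication by $e^{2\pi i\langle k,\theta\rangle}$, which is translation by $k$ on the lattice. Then $UT_k=\overline\omega_kT_kU$, and therefore
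\begin{equation}\label{cov}
R(z)\,T_k=\omega_k\,T_k\,R(\omega_kz).
\end{equation}

Let $\sigma$ be the sum of the spectral measures of $U$ for the standard basis vectors $e_1,\dots,e_n$ of $\C^n$. It is a measure of mass $n$ on the unit circle. For a finite set $S\subset\Z^d$ and $|z|=1+\eta$ put
\[
g_{S,z}(\zeta)=\sum_{k\in S}\frac{\eta^2}{|\omega_kz-\zeta|^2},\qquad|\zeta|=1 .
\]
Finally, set $a_0=\tau+d$.

\begin{Lemma}[Hilbert--Schmidt bound]\label{HS}
{\rm(i)} We have $\eta^2\|\one_SR(z)\|^2\le\int g_{S,z}\,d\sigma$.

{\rm(ii)} Let $\alpha\in{\rm DC}(\gamma,\tau)$ and let $N$ be large in terms of $d,n,\gamma,\tau$. If $S\subset\{|k|\le65nN\}$ and $\eta\le N^{-a_0}$, then $g_{S,z}\le2$.
\end{Lemma}

\begin{proof}
(i) The norm of $R(z)^*\one_S$ is at most its Hilbert--Schmidt norm. By normality and \eqref{cov},
\[
\|\one_SR(z)\|^2\le\sum_{k\in S}\sum_{p=1}^n\|R(z)T_ke_p\|^2=\sum_{k\in S}\sum_{p=1}^n\|R(\omega_kz)e_p\|^2=\sum_{k\in S}\int\frac{d\sigma(\zeta)}{|\omega_kz-\zeta|^2}.
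\]

(ii) By \eqref{DC}, the points $\omega_kz$, $k\in S$, are at mutual distance at least $\gamma^{-1}(130nN)^{-\tau}$. At most one of them is closer to $\zeta$ than half this distance, and its term is at most $1$. The other terms add up to $O(N^{d+2\tau}\eta^2)=O(N^{-d})$.
\end{proof}

\section{Local Setting}\label{LocalSec}

We first show that decay of the resolvent passes from one scale to a larger one. We then iterate this step, and finally apply the result to the columns of $B$. Throughout the section $\alpha\in{\rm DC}(\gamma,\tau)$, the number $r>0$ is fixed, and
\begin{equation}\label{standing}
|A|_{4r}\le2 .
\end{equation}

\subsection{The inductive step}

Call a real number $M\ge1$ a \emph{good scale} if
\begin{equation}\label{good}
\|\one_{\{|k|\ge M\}}R(z)v\|\le\eta^{-2}e^{-M^{s/2}}
\end{equation}
for every unit vector $v\in\C^n$ and every $z$ with $|z|=1+\eta$, $0<\eta\le M^{-a_0}$. Set $\kappa=(1-s)/(d+2)$.

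\begin{Proposition}\label{step}
There is $N_1=N_1(d,n,\rho,r,\gamma,\tau)\ge1$ such that, if $N\ge N_1$ and $N^\kappa$ is good, then $64nN$ is good.
\end{Proposition}

The proof uses two lemmas. For real $N\ge1$ and $j=1,2,\dots$, consider the disjoint annuli and the tent-shaped weights
\[
S_j=\{k:\ (2j-1)N<|k|<(2j+1)N\},\qquad
w_j(k)=rN^{s-1}\max\bigl(0,\ N-\bigl||k|-2jN\bigr|\bigr).
\]
The weight $w_j$ vanishes outside $S_j$, equals $rN^s$ where $|k|=2jN$, and satisfies
\begin{equation}\label{slope}
|w_j(k)-w_j(l)|\le rN^{s-1}\min(|k-l|,N)\le r|k-l|^s .
\end{equation}
For $w=w_j$ we write $X_w=e^wXe^{-w}$. The blocks of this operator are $e^{w(k)-w(l)}X(k,l)$.

\begin{Lemma}\label{weight}
Let $a\ge a_0$, let $N$ be large in terms of $a,d,\rho,r$, and suppose that $N^\kappa$ is good. Let $\eta=N^{-a}$, $|z|=1+\eta$ and $w=w_j$ with $j\ge1$. Then
\[
\eta\,\|R(z)_w-R(z)\|\le 1/4 .
\]
\end{Lemma}

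\begin{proof}
Write $R=R(z)$ and $M=N^\kappa$. Then $N^{s-1}=M^{-d-2}$ and $\eta=M^{-a/\kappa}\le M^{-a_0}$. Let $P$ be the operator with blocks $P(k,l)=R(k,l)$ for $|k-l|<M$, and $P(k,l)=0$ otherwise. These blocks are bounded by $1/\eta$. By \eqref{slope}, $|w(k)-w(l)|\le2rM^{-d-1}$ when $|k-l|\le2M$. Hence \eqref{Young} gives
\begin{equation}\label{Pw}
\eta\|P_w-P\|=O(M^d\cdot M^{-d-1})=O(1/M).
\end{equation}

Next we bound the blocks of the error
\[
E=(z-U)(R-P)=I-(z-U)P
\]
in two ways. By \eqref{cov}, $(R-P)T_lv=\omega_lT_l\one_{\{|k|\ge M\}}R(\omega_lz)v$ for $v\in\C^n$. Since $M$ is good and $\|z-U\|\le3$, the first expression for $E$ gives
\[
|E(k,l)|\le3\eta^{-2}e^{-M^{s/2}}\qquad\text{for all }k,l .
\]
If $|k-l|>2M$, the second expression gives $E(k,l)=\sum_{|m-l|<M}U(k,m)P(m,l)$. In this sum $|k-m|\ge|k-l|/2$, so by \eqref{standing}
\[
|E(k,l)|\le2\eta^{-1}e^{-2r|k-l|^s}\qquad\text{for }|k-l|>2M .
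\]
Using the first bound for $|k-l|\le 2M$ and the second otherwise, we obtain from \eqref{Young} and \eqref{slope}
\begin{equation}\label{Ew}
\max(\|E\|,\|E_w\|)\le O\bigl(M^d\eta^{-2}e^{-M^{s/2}}\bigr)+2\eta^{-1}\sum_{|m|>2M}e^{-r|m|^s}.
\end{equation}
The right side tends to $0$ as $N\to\infty$, because $1/\eta$ is a fixed power of $M$.

Finally, $R=P+RE$, so $R_w-R=(P_w-P)+R_wE_w-RE$. The number $x=\eta\|R_w-R\|$ is finite since $w$ is bounded, and it satisfies
\[
x\le\eta\|P_w-P\|+(1+x)\|E_w\|+\|E\| .
\]
By \eqref{Pw} and \eqref{Ew}, $x\le1/4$ for large $N$.
\end{proof}

\begin{Lemma}[Barrier]\label{barrier}
In the setting of Lemma \ref{weight}, suppose also that
\begin{equation}\label{quarter}
\eta\,\|\one_{S_j}R(z)\|\le1/4 .
\end{equation}
Then for every $u\in H$ and every $z'\in\C$ with $|z'-z|\le\eta$,
\[
\|e^wu\|\le2\|u\|+\eta^{-1}\|e^w(z'-U)u\| .
\]
\end{Lemma}

\begin{proof}
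By Lemma \ref{weight} and \eqref{quarter}, $\|\one_{S_j}R(z)_w\|\le1/(2\eta)$. Since $w=0$ outside $S_j$,
\[
e^wu=(I-\one_{S_j})u+\one_{S_j}R(z)_w\,e^w(z-U)u .
\]
Writing $z-U=(z-z')+(z'-U)$, we get
\[
\|e^wu\|\le\|u\|+\tfrac12\|e^wu\|+\tfrac1{2\eta}\|e^w(z'-U)u\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $z'=(1+\eta')\lambda$ with $|\lambda|=1$ and $0<\eta'\le(64nN)^{-a_0}$. Let $v\in\C^n$ be a unit vector and $u=R(z')v$. Put $\eta=N^{-a_0}$ and $z=(1+\eta)\lambda$. Then $\eta'\le\eta$ and $|z'-z|\le\eta$.

\medskip\noindent\emph{Step 1. Choosing an annulus.}
The sets $S_1,\dots,S_{32n}$ are disjoint and lie in $\{|k|\le65nN\}$. We apply Lemma \ref{HS}(i) to each of them and Lemma \ref{HS}(ii) to their union. This gives
\[
\sum_{j=1}^{32n}\eta^2\|\one_{S_j}R(z)\|^2\le2n ,
\]
so \eqref{quarter} holds for some $j\le32n$. Let $w=w_j$. Since $(z'-U)u=v$ and $w(0)=0$, Lemma \ref{barrier} yields
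\[
\|e^wu\|\le2/\eta'+1/\eta\le3/\eta' .
\]

\noindent\emph{Step 2. Cutting along the middle of the annulus.}
Let $\chi=\one_{\{|k|\ge2jN\}}$. As $\chi v=0$, we have $(z'-U)\chi u=[\chi,U]u$. The block $(\chi(k)-\chi(l))U(k,l)$ of the commutator vanishes unless $2jN$ lies between $|k|$ and $|l|$. In that case $\bigl||l|-2jN\bigr|\le|k-l|$, so
\[
w(l)\ge rN^s-rN^{s-1}\min(|k-l|,N)\ge rN^s-r|k-l|^s .
\]
By \eqref{Young} and \eqref{standing}, $\|[\chi,U]e^{-w}\|\le|A|_r\,e^{-rN^s}\le2e^{-rN^s}$. Therefore
\[
\|\one_{\{|k|\ge64nN\}}u\|\le\|\chi u\|\le\|R(z')\|\,\|[\chi,U]e^{-w}\|\,\|e^wu\|\le6\,(\eta')^{-2}e^{-rN^s}.
\]
For large $N$ we have $6e^{-rN^s}\le e^{-(64nN)^{s/2}}$, so $64nN$ is good.
\end{proof}

\subsection{The iterative lemma}

Closeness to a constant is used to start the induction.

\begin{Lemma}\label{iter}
There is $\varepsilon_0=\varepsilon_0(d,n,\rho,r,\gamma,\tau)\in(0,1)$ such that, if $|A-A_0|_{4r}\le\varepsilon_0$ for some constant $A_0\in U(n)$, then \eqref{standing} holds and every scale $M\ge1$ is good.
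\end{Lemma}

\begin{proof}
Put $M_0=64nN_1$ and $\varepsilon_0=e^{-M_0^{s/2}}$. Then $|A|_{4r}\le1+\varepsilon_0\le2$. Let $U_0$ and $R_0(z)$ be the operator and the resolvent of $(\alpha,A_0)$. The sequence $R_0(z)v$ is supported at $k=0$, and
\[
\|R(z)-R_0(z)\|=\|R(z)(U-U_0)R_0(z)\|\le\eta^{-2}\varepsilon_0 .
\]
So every $M\in[1,M_0]$ is good. If $M>M_0$, then $N=M/(64n)$ satisfies $N\ge N_1$ and $1\le N^\kappa\le M/2$. By Proposition \ref{step} and induction on $i$, every $M\in[1,2^iM_0]$ is good.
\end{proof}

\subsection{Proof of Theorem \ref{Local}}

Take $r$ and $c_0$ from Lemma \ref{Fourier}(i), and choose $\delta$ with $e^{c_0\delta}-1\le\varepsilon_0$. Then $|A-A_0|_{4r}=|e^G-I|_{4r}\le\varepsilon_0$, so all scales are good.

Multiplying $B$ on the right by a constant unitary matrix, we may assume that $C=\diag(\mu_1,\dots,\mu_n)$. By \eqref{conj}, the columns $\psi_1,\dots,\psi_n$ of $B$ satisfy $U\psi_q=\mu_q\psi_q$. Multiplication by $B$ is unitary on $H$, so the vectors $T_l\psi_q=BT_le_q$ form an orthonormal basis. They are eigenvectors of $U$ with eigenvalues $\overline\omega_l\mu_q$. Hence $\sigma$ is carried by the countable set of these eigenvalues.

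By \eqref{DC} and \eqref{Sigma}, there are $c>0$ and $\nu\ge\tau$ such that
\begin{equation}\label{both}
|\omega_m\mu_p-\mu_q|\ge c\,|m|^{-\nu}\qquad\text{for all }m\ne0\text{ and all }p,q .
\end{equation}
Fix $p$ and put $a=\nu+d\ge a_0$. For large $N\in\frac12\N$ let
\[
\eta=N^{-a},\qquad z=(1+\eta)\mu_p,\qquad g_N=g_{S_1,z},\quad\text{where }S_1=\{N<|k|<3N\}.
\]

Consider an eigenvalue $\zeta=\overline\omega_l\mu_q$. If $N\ge|l|$ and $k\in S_1$, then $0<|k+l|<4N$, and \eqref{both} gives
\[
|\omega_kz-\zeta|\ge|\omega_k\mu_p-\zeta|=|\omega_{k+l}\mu_p-\mu_q|\ge c\,(4N)^{-\nu}.
\]
So $g_N(\zeta)=O(N^{d+2\nu-2a})=O(N^{-d})$. Thus $g_N\to0$ $\sigma$-almost everywhere, while $g_N\le2$ by Lemma \ref{HS}(ii). By dominated convergence and Lemma \ref{HS}(i), condition \eqref{quarter} holds with $j=1$ for all large $N$.

We may therefore apply Lemma \ref{barrier} with $z'=\mu_p$ and $u=\psi_p$. It gives $\|e^{w_1}\psi_p\|\le2$ for all large $N$. Taking $N=|k|/2$, we conclude that
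\[
|\widehat\psi_p(k)|\le2e^{-r(|k|/2)^s}\qquad\text{for all large }|k| .
\]
Hence $|B|_{r/4}<\infty$, and $B$ agrees a.e.\ with some $\widetilde B\in\Gev^\rho$ by Lemma \ref{Fourier}(ii). By continuity, $\widetilde B$ is unitary and satisfies \eqref{conj} everywhere. \qed

\section{Global Setting}\label{GlobalSec}

Now let $d=1$. Following \cite{Kr2,AK,HP}, we rescale around a Lebesgue point of $B$ until Theorem \ref{Local} applies.

\subsection{Normalization in Gevrey classes}

For an interval $J\subset\R$ and $h>0$ we use, as in \cite{MS}, the norm
\[
[F]_{h,J}=\sum_{j\ge0}h^j\,j!^{-\rho}\sup_J|F^{(j)}| .
\]
By Leibniz' rule it is a Banach algebra norm. It is finite for some $h$ exactly when $F$ is of class $\Gev^\rho$ on $J$. For $1$-periodic $F$ we have $\|F\|_{1/h}\le[F]_{h,[0,1]}$.

Call a sequence of matrix functions $F_m$ on $\R$ \emph{Gevrey bounded} if for each compact interval $J$ there is $h>0$ with $\sup_m[F_m]_{h,J}<\infty$. This property is preserved by sums, products, adjoints and bounded translations of the variable.

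\begin{Lemma}\label{upgrade}
If $F_m$ is Gevrey bounded and $F_m\to0$ in $L^1_{\rm loc}$, then for each compact interval $J$ there is $h>0$ with $[F_m]_{h,J}\to0$.
\end{Lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, each derivative of $F_m$ tends to $0$ locally uniformly. Choose $h$ with $\sup_m[F_m]_{2h,J}<\infty$. The $j$-th term of $[F_m]_{h,J}$ tends to $0$ and is $O(2^{-j})$ uniformly in $m$, so the sum tends to $0$.
\end{proof}

\begin{Lemma}[Normalization]\label{normal}
Let $P_m:\R\to U(n)$ be Gevrey bounded, with $P_m\to I$ in $L^1_{\rm loc}$. Then there is a Gevrey bounded sequence $Z_m:\R\to U(n)$, defined for large $m$, such that $Z_m\to I$ locally uniformly and
\begin{equation}\label{Z}
Z_m(x+1)=P_m(x)Z_m(x),\qquad x\in\R .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\rho>1$, there is a real function $\varphi$ of class $\Gev^\rho$ with $\varphi=0$ on $(-\infty,1/3]$ and $\varphi=1$ on $[2/3,\infty)$. By Lemma \ref{upgrade}, we can choose $h$ with $[P_m-I]_{h,[-2,2]}\to0$ and $[\varphi]_{h,\R}<\infty$. On $J=[-1/3,4/3]$ put
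\[
Z_m(x)=\exp\bigl(\varphi(x)\log P_m(x-1)\bigr).
\]
This is unitary, and the power series of $\log$ and $\exp$ show that $[Z_m-I]_{h,J}\to0$. For $|x|\le1/3$ we have $Z_m(x)=I$ and $Z_m(x+1)=P_m(x)$. So \eqref{Z} holds there, and it extends $Z_m$ consistently to $\R$. On $J+j$, $j\in\Z$, the extension is a product of $|j|$ translates of $P_m$ or $P_m^*$ and one translate of $Z_m|_J$. This gives the remaining assertions.
\end{proof}

\subsection{Renormalization}

Let $\alpha,A,B,C$ be as in Theorem \ref{Global}. As before we may assume that $C=\diag(e^{2\pi i\phi_1},\dots,e^{2\pi i\phi_n})$. After a translation, $0$ is a Lebesgue point of $B$. After replacing $A$ by $B(0)^{-1}AB(0)$ and $B$ by $B(0)^{-1}B$, we also have $B(0)=I$.

For $t\in\Z$ write $(\alpha,A)^t=(t\alpha,A^{(t)})$. Iterating \eqref{conj} gives
\begin{equation}\label{conjt}
A^{(t)}(\theta)B(\theta)=B(\theta+t\alpha)\,C^t\qquad\text{a.e.}
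\end{equation}
Fix $h$ with $K:=[A]_{h,\R}<\infty$, and let $0<\beta\le1$. Since $|A|=1$, we have $[A(\beta\,\cdot)]_{h,\R}\le1+\beta K$. As $A^{(t)}$ is a product of $|t|$ translates of $A$ or $A^*$,
\begin{equation}\label{apriori}
[A^{(t)}(\beta\,\cdot)]_{h,\R}\le e^{|t|\beta K}.
\end{equation}

Let $p_m/q_m$ be the convergents of $\alpha$ and $\beta_m=(-1)^m(q_m\alpha-p_m)$. Recall that $\beta_m$ decreases to $0$, that $\alpha_m=\beta_m/\beta_{m-1}$, and that $q_m\beta_{m-1}+q_{m-1}\beta_m=1$. From now on $m\to\infty$ along the indices with $\alpha_m\in{\rm DC}(\gamma,\tau)$, for fixed $\gamma,\tau$. The objects introduced below depend on $m$, which we omit from the notation. Put
\[
\alpha'=\alpha_m,\qquad\beta=\beta_{m-1},\qquad t=(-1)^{m-1}q_{m-1},\qquad t'=(-1)^mq_m .
\]
Then $|t|\beta\le1$, $|t'|\beta\le1$, and
\begin{equation}\label{cf}
t\alpha\equiv\beta,\quad t'\alpha\equiv\beta\alpha'\pmod 1,\qquad\beta\,(t'-t\alpha')=(-1)^m .
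\end{equation}
Let $l_p$ be the integer part of $t\phi_p$, and let $X=2\pi i\diag(t\phi_p-l_p)_{p=1}^n$. Thus $e^X=C^t$ and $|X|\le2\pi$. Define
\begin{align*}
P(x)&=e^{-(x+1)X}A^{(t)}(\beta x)\,e^{xX}, & V(x)&=e^{-xX}B(\beta x)\,e^{xX},\\
Q(x)&=e^{-(x+\alpha')X}A^{(t')}(\beta x)\,e^{xX}, & C'&=C^{t'}e^{-\alpha'X}.
\end{align*}
By \eqref{conjt} and \eqref{cf}, for a.e.\ $x$,
\begin{equation}\label{PQ}
P(x)V(x)=V(x+1),\qquad Q(x)V(x)=V(x+\alpha')\,C' .
\end{equation}
The sequences $P$ and $Q$ are Gevrey bounded by \eqref{apriori}. Since $0$ is a Lebesgue point of $B$, we have $V\to I$ in $L^1_{\rm loc}$.

\begin{Lemma}\label{arith}
For each $m$ we have $C'\in\Sigma(\alpha')$.
\end{Lemma}

\begin{proof}
By \eqref{cf}, the eigenvalues of $C'$ are $e^{2\pi i\phi_p'}$ with $\phi'_p=(-1)^m\phi_p/\beta+l_p\alpha'$. Let $p\ne q$ and $k\in\Z$, and let $j$ be an integer nearest to $\phi'_p-\phi'_q+k\alpha'$. Again by \eqref{cf},
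\[
\beta\,(\phi'_p-\phi'_q+k\alpha'-j)\equiv(-1)^m(\phi_p-\phi_q)+k'\alpha\pmod1,
\]
where $k'=(k+l_p-l_q)t'-jt$. For fixed $m$ we have $k'=O(1+|k|)$. By \eqref{Sigma}, the distance from the right side to $\Z$ is at least $c_m(1+|k|)^{-\nu}$ for some $c_m>0$. As $\beta\le1$, the same lower bound holds for $|\phi'_p-\phi'_q+k\alpha'-j|$.
\end{proof}

\subsection{Proof of Theorem \ref{Global}}

By \eqref{PQ}, $P\to I$ in $L^1_{\rm loc}$. Take $Z$ from Lemma \ref{normal} and put
\[
B'=Z^{-1}V,\qquad A'(x)=Z(x+\alpha')^{-1}Q(x)Z(x).
\]
By \eqref{Z} and \eqref{PQ}, for a.e.\ $x$,
\[
B'(x+1)=B'(x),\qquad A'(x)B'(x)=B'(x+\alpha')\,C' .
\]
So the continuous map $A'$ is $1$-periodic, and $B'$ conjugates $(\alpha',A')$ to $(\alpha',C')$.

Since $B'\to I$ in $L^1_{\rm loc}$, the Gevrey bounded sequence $(C')^{-1}A'-I$ tends to $0$ in $L^1_{\rm loc}$. By Lemma \ref{upgrade} it tends to $0$ in the norm $[\,\cdot\,]_{h',[0,1]}$ for some $h'>0$. Taking the logarithm, we can write $A'=C'e^G$ with $G:\T^1\to u(n)$ and $\|G\|_{1/h'}\to0$.

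Fix $m$ so large that $\|G\|_{1/h'}<\delta(1,n,\rho,1/h',\gamma,\tau)$. By Lemma \ref{arith} and Theorem \ref{Local}, $B'$ agrees a.e.\ with a $\Gev^\rho$ map. The identity
\[
B(\beta x)=e^{xX}Z(x)B'(x)e^{-xX}
\]
then shows that $B$ agrees a.e.\ with a map $\widetilde B:\R\to U(n)$ of class $\Gev^\rho$ on every compact interval. By continuity, $\widetilde B$ is $1$-periodic and satisfies \eqref{conj} everywhere. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{AJ} A. Avila and S. Jitomirskaya, \emph{Almost localization and almost reducibility}, J. Eur. Math. Soc. 12 (2010), 93--131.

\bibitem{AK} A. Avila and R. Krikorian, \emph{Reducibility or nonuniform hyperbolicity for quasiperiodic Schr\"odinger cocycles}, Ann. of Math. 164 (2006), 911--940.

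\bibitem{Bo} J. Bourgain, \emph{Green's function estimates for lattice Schr\"odinger operators and applications}, Annals of Mathematics Studies 158, Princeton University Press, 2005.

\bibitem{CSW} H. Cao, Y. Shi and P. Wang, \emph{Localization for Lipschitz monotone quasi-periodic operators with power-law hopping}, arXiv:2611.17799.

\bibitem{CSZ} H. Cao, Y. Shi and Z. Zhang, \emph{Localization for Lipschitz monotone quasi-periodic Schr\"odinger operators on $\Z^d$ via Rellich functions analysis}, arXiv:2407.01970.

\bibitem{Ch} C. Chavaudret, \emph{Strong almost reducibility for analytic and Gevrey quasi-periodic cocycles}, Bull. Soc. Math. France 141 (2013), 47--106.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{E} L. H. Eliasson, \emph{Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. 146 (1992), 447--482.

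\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. 88 (1983), 151--184.

\bibitem{HJ} X. Hou and L. Jiao, \emph{On local rigidity of reducibility of analytic quasi-periodic cocycles on $U(n)$}, Discrete Contin. Dyn. Syst. 36 (2016).

\bibitem{HP} X. Hou and G. Popov, \emph{Rigidity of reducibility of Gevrey quasi-periodic cocycles on $U(n)$}, Bull. Soc. Math. France 144 (2016), 1--52. Theorem numbers refer to arXiv:1307.2954.

\bibitem{HY} X. Hou and J. You, \emph{Local rigidity of reducibility of analytic quasi-periodic cocycles on $U(n)$}, Discrete Contin. Dyn. Syst. 24 (2009), 441--454.

\bibitem{JK} S. Jitomirskaya and I. Kachkovskiy, \emph{$L^2$-reducibility and localization for quasiperiodic operators}, arXiv:1505.07149.

\bibitem{Ka} N. Karaliolios, \emph{Differentiable rigidity for quasiperiodic cocycles in compact Lie groups}, arXiv:1407.4799.

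\bibitem{Kr1} R. Krikorian, \emph{R\'eductibilit\'e des syst\`emes produits-crois\'es \`a valeurs dans des groupes compacts}, Ast\'erisque 259 (1999).

\bibitem{Kr2} R. Krikorian, \emph{Global density of reducible quasi-periodic cocycles on $\T^1\times SU(2)$}, Ann. of Math. 154 (2001), 269--326.

\bibitem{MS} J.-P. Marco and D. Sauzin, \emph{Stability and instability for Gevrey quasi-convex near-integrable Hamiltonian systems}, Publ. Math. IH\'ES 96 (2002), 199--275.

\bibitem{W} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B 44 (1981), 9--15.

\bibitem{IM} \emph{Invariant metrics and almost reducibility of analytic matrix cocycles}, preprint, arXiv:2612.42696.

\end{thebibliography}
\end{document}
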